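\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diag}{\operatorname{diag}}
\title[Minimizing hypercones from isoparametric inputs]
{Area-Minimizing Hypercones from Several Isoparametric Inputs: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang recently realized products of isoparametric hypersurfaces with $S^{2k-2}$ or $S^1\times S^{2k-3}$ as links of area-minimizing hypercones. We give a simpler, self-contained proof of this theorem. Nondegeneracy of the rotational profile follows from one substitution and a Wirtinger inequality, without eigenvalue asymptotics. Area minimization follows from a fixed cutoff, without curvature estimates or a curvature criterion.
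\end{abstract}
\maketitle

\section{Introduction and main result}

Area-minimizing hypercones are the local models for singularities in the codimension one Plateau problem. The link of a regular one is a closed embedded minimal hypersurface of a sphere. In the classical examples \cite{BDGG,Lawson,FK} the link is isoparametric. Recently, Cui \cite{Cui} obtained examples whose links are minimal hyperspheres of Hsiang type.

Isoparametric foliations also produce minimal hypersurfaces that are not leaves. Following Carlotto--Schulz \cite{CS} and Firester--Tsiamis \cite{FT}, Lai and Wei \cite{LW} moved a leaf $P$ along a closed curve to obtain a minimal $S^1\times P$. Zhang \cite{Z} moved several leaves at once along a hypersurface, called the profile, and proved the following result.

\begin{theorem}[{Zhang \cite[Theorem~1.1]{Z}}]\label{thm:main}
For $1\leq i\leq k$, let $P_i^{d_i}\subset\Sph^{d_i+1}$ be a regular isoparametric leaf with $g_i$ distinct principal curvatures, whose multiplicities alternate between $a_i$ and $b_i$. Suppose that $g_1\in\{2,4\}$ and $g_2=\dots=g_k=2$. Write
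$$
 P=\prod_iP_i,\qquad D=\sum_id_i,\qquad \mu=\min_i\{a_i,b_i\}.
$$
There exist an absolute integer $k_0$ and numbers $\mu_0(k)$ with the following property. If $k\geq2$ and $\mu\geq\mu_0(k)$, then $\Sph^{D+2k-1}$ contains a smooth closed embedded minimal hypersurface $L$ whose cone is area minimizing, and
\begin{enumerate}
\item[\textup{(a)}] $L\cong S^{2k-2}\times P$ when $g_1=2$;
\item[\textup{(b)}] $L\cong S^1\times S^{2k-3}\times P$ when $g_1=4$ and $k\geq k_0$.
\end{enumerate}
\end{theorem}

We prove this theorem in full. The other two main theorems of \cite{Z}, on a single input and on profiles of high genus, are independent of it and are not treated here.

We retain Zhang's construction: the lift, the Gaussian limit as $\mu\to\infty$, and the two limiting profiles all come from \cite{Z,MMP}. The two steps that carry the difficulty are replaced.

The first is the nondegeneracy of the profile $S^1\times S^N$ in \textup{(b)}. Three of its Jacobi eigenvalues tend to zero as $N\to\infty$. In \cite[Proposition~3.3]{Z}, each is expanded to second order in $N^{-1/2}$ by means of its own approximate eigenfunction. We compute no eigenvalue. A substitution brings the Jacobi equation in spherical harmonics of degree $\ell$ to the form
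$$
 (\rho w')'+\rho Vw=0,\qquad V<2-\tfrac{\ell}{2}\quad(\ell\geq2).
$$
This excludes every $\ell\geq4$ at once, and a Wirtinger inequality excludes $\ell=2$. Both arguments rest on exact identities and a single pointwise bound on the meridian.

The second is area minimization. In \cite{Z} the second fundamental form of $L$ is estimated in order to apply \cite[Proposition~1]{Cui}, which depends on Lawlor's table of vanishing angles \cite{Lawlor} and on Howard's rolling theorem \cite{Howard}. None of these is needed. At the Gaussian scale the profile has a tubular neighborhood of fixed width, and a fixed cutoff in that neighborhood gives a calibration.

Apart from the usual variation formulas and elliptic theory, the only result we quote is M\"unzner's description of isoparametric foliations.

In \S\ref{sec:lift} we describe the lift. The profiles are constructed in \S\ref{sec:profiles}, and the cones are calibrated in \S\ref{sec:cones}.

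\section{The lift of a profile}\label{sec:lift}

We first record how the lift changes the volume of parallel hypersurfaces. This is the weighted reduction of \cite{HL,LW,Z}, in the form needed below.

Let $M^d\subset\Sph^{d+1}$ be a regular isoparametric leaf with unit normal $\nu$ and $g$ distinct principal curvatures. By M\"unzner \cite{Munzner} (see also \cite[Chapter~3]{CR}), the eigenvalues of $-d\nu$ are $\cot(\theta_0+\frac{\alpha\pi}{g})$, where $0\leq\alpha<g$ and $0<\theta_0<\frac\pi g$. Their multiplicities alternate, and
$$
 (p,r,\theta)\longmapsto r\bigl(\cos(\theta_0-\theta)\,p+\sin(\theta_0-\theta)\,\nu(p)\bigr),
 \qquad r>0,\quad 0<\theta<\tfrac\pi g,
$$
is a diffeomorphism onto an open subset of $\R^{d+2}$.

Regard $(r,\theta)$ as polar coordinates on a planar sector. For fixed $p$, the map is the restriction of a linear isometry onto a plane orthogonal to $T_pM$. Its differential multiplies the $\alpha$th principal space by $\xi_\alpha/\sin(\theta_0+\frac{\alpha\pi}{g})$, where $\xi_\alpha=r\sin(\theta+\frac{\alpha\pi}{g})$. The $\xi_\alpha$ are linear forms of unit length, and the sector is the set where all of them are positive.

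Now take the product of these maps over the inputs $P_i$. List all the linear forms as $\xi_j$, with multiplicities $m_j\geq\mu$, and let $Q=\{z\in\R^{2k}:\xi_j(z)>0\text{ for all }j\}$. We obtain an open embedding $\mathcal E:P\times Q\to\R^{D+2k}$ with $|\mathcal E(p,z)|=|z|$. It pulls the Euclidean metric back to
\begin{equation}\label{eq:metric}
 |dz|^2+\mathsf g_z,\qquad dV_{\mathsf g_z}=\mathrm{const}\cdot W(z)\,dV_P,
\end{equation}
where $\mathsf g_z$ is a metric on $P$ and, with $q_i=\frac{g_i}2$ and $d_i=q_i(a_i+b_i)$,
\begin{equation}\label{eq:W}
 W=\prod_j\xi_j^{m_j}
  =\mathrm{const}\cdot\prod_ir_i^{d_i}\sin^{a_i}(q_i\theta_i)\cos^{b_i}(q_i\theta_i).
\end{equation}
It is convenient to work on spheres of radius $R$, and to set
$$
 R=2\sqrt D,\qquad Q_R=Q\cap\Sph^{2k-1}(R),\qquad f=\tfrac18|z|^2-\log W.
$$
On $Q_R$, the density $e^{-f}$ is a constant multiple of $W$.

Let $\Gamma$ be a closed hypersurface with unit normal $\nu$ in any Riemannian manifold with a density $e^{-f}$. The map $z\mapsto\exp_z(t\nu)$ multiplies weighted area by a factor $\Theta(z,t)$ satisfying
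\begin{equation}\label{eq:Theta}
 \Theta(z,0)=1,\qquad \partial_t\Theta(z,0)=H-\partial_\nu f,
\end{equation}
where $H=\operatorname{div}_\Gamma\nu$. We call $\Gamma$ \emph{$f$-stationary} if $H=\partial_\nu f$.

\begin{lemma}[Parallel hypersurfaces of the lift]\label{lem:lift}
Let $\Gamma\subset Q_R$ be a closed hypersurface whose normal exponential map embeds $\Gamma\times(-t_0,t_0)$ in $Q_R$. Then $L=\mathcal E(P\times\Gamma)\cong\Gamma\times P$ has an embedded neighborhood $L\times(-t_0,t_0)$ in $\Sph^{D+2k-1}(R)$ with metric
\begin{equation}\label{eq:tube}
 dt^2+h_t,\qquad dV_{h_t}=\Theta\,dV_L.
\end{equation}
If $\Gamma$ is $f$-stationary, then $L$ is minimal.
\end{lemma}

\begin{proof}
In normal coordinates about $\Gamma$, the metric of $Q_R$ is $dt^2$ plus a family of metrics on $\Gamma$. Adding $\mathsf g_z$ as in \eqref{eq:metric} gives \eqref{eq:tube}. The mean curvature of $L$ is therefore $\partial_t\Theta|_{t=0}$, which is given by \eqref{eq:Theta}.
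\end{proof}

\section{Gaussian profiles}\label{sec:profiles}

For large $\mu$ the density is nearly Gaussian around its maximum. We find the profiles by perturbing nondegenerate solutions of the limiting problem.

\subsection{The Gaussian limit}

Fix $k$ and $g_1$, and put
$$
 f_\infty(x,Y)=\tfrac{g_1}{8}x^2+\tfrac14|Y|^2,\qquad (x,Y)\in\R\times\R^{2k-2}.
$$

\begin{lemma}[Gaussian limit]\label{lem:limit}
Along any sequence of inputs with $\mu\to\infty$, there are charts $\Phi$ of $Q_R$, defined on balls exhausting $\R^{2k-1}$, with the following property. The pulled-back metrics converge to the Euclidean metric, and $f\circ\Phi-f(\Phi(0))\to f_\infty$, smoothly on compact sets.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $f$ has a critical point $z_*\in Q$ at $r_i^2=4d_i$ and $\sin^2(q_i\theta_i)=\frac{a_i}{a_i+b_i}$. Thus $|z_*|=R$. At $z_*$ the Hessian is diagonal in the polar frames, with entries
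$$
 \frac14+\frac{d_i}{r_i^2}=\frac12,\qquad
 \frac{q_i^2}{r_i^2}\Bigl(\frac{a_i}{\sin^2(q_i\theta_i)}+\frac{b_i}{\cos^2(q_i\theta_i)}\Bigr)=\frac{g_i}{4}.
$$
Only the entry in the direction $\partial_{\theta_1}$ can differ from $\frac12$, and this direction lies in $z_*^\perp$. Hence $\frac12\Hess f(z_*)$ restricts to $f_\infty$ in suitable orthonormal coordinates on $z_*^\perp$.

We also have $\Hess f=\frac14I+\sum_jm_j\xi_j^{-2}d\xi_j^2$. Since $\Hess f(z_*)\leq I$ and $|d\xi_j|=1$, it follows that $\xi_j(z_*)^2\geq m_j$. On the ball $|z-z_*|\leq\frac12\sqrt\mu$ we therefore have $\xi_j\geq\frac12\sqrt{m_j}$. This ball lies in $Q$, and on it
$$
 |\nabla^sf|\leq(s-1)!\sum_jm_j\xi_j^{-s}\leq C(s,k)\,\mu^{1-s/2}\qquad(s\geq3).
$$
Now take $\Phi(X)=X+\sqrt{1-|X|^2/R^2}\,z_*$ for $X\in z_*^\perp$. Since $R\to\infty$, the difference $\Phi(X)-z_*-X$ tends to zero smoothly on compact sets. Taylor's formula at $z_*$ finishes the proof.
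\end{proof}

\subsection{Persistence and the spherical profile}

On an $f$-stationary hypersurface $\Sigma\subset\R^{n+1}$, the linearization of $H-\partial_\nu f$ in the direction $u\nu$ is $-Ju$, where
$$
 Ju=\Delta_\Sigma u-\langle\nabla f,\nabla_\Sigma u\rangle+\bigl(|A|^2+\Hess f(\nu,\nu)\bigr)u.
$$
We call $\Sigma$ \emph{nondegenerate} if $\ker J=0$. The next lemma is the usual implicit function argument; compare \cite{White} and \cite[Lemma~4.2]{MMP}.

\begin{lemma}[Persistence]\label{lem:persist}
Let $\Sigma$ be closed, embedded, $f$-stationary and nondegenerate. Suppose that metrics $h_i$ and functions $f_i$ converge smoothly near $\Sigma$ to the Euclidean metric and to $f$. For large $i$, a fixed ball about $0$ in $C^{2,1/2}(\Sigma)$ contains exactly one $u_i$ whose Euclidean normal graph is $f_i$-stationary in the metric $h_i$. Moreover, $u_i\to0$ smoothly.
\end{lemma}

\begin{proof}
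Let $\mathcal H_i(u)$ be the weighted mean curvature of the graph of $u$ for $(h_i,f_i)$. These are quasilinear elliptic operators with smoothly converging coefficients. As maps from a small ball of $C^{2,1/2}$ to $C^{0,1/2}$, they converge in $C^1$ to a map $\mathcal H$ with $\mathcal H(0)=0$ and $d\mathcal H(0)=-J$. The operator $J$ is elliptic, injective and self-adjoint for $e^{-f}dA$, hence invertible. For large $i$, the map $u\mapsto u+J^{-1}\mathcal H_i(u)$ thus sends a fixed small closed ball to itself with Lipschitz constant at most $\frac12$. Its fixed point has norm at most $2\|J^{-1}\mathcal H_i(0)\|\to0$. Schauder estimates give smooth convergence.
\end{proof}

For $f=\frac c2|X|^2$ on $\R^{n+1}$, the sphere of radius $\sqrt{n/c}$ is $f$-stationary, with $J=\Delta+2c$. The eigenvalues of $-\Delta$ are $\frac cn\ell(\ell+n-1)$, and $\ell(\ell+n-1)$ is $0$, $n$, or at least $2n+2$. So this sphere is nondegenerate. With $c=\frac12$ and $n=2k-2$, it is the limiting profile for Theorem~\ref{thm:main}\textup{(a)}.

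\subsection{The rotational profile}\label{sec:meridian}

Now let $g_1=4$ and $N=2k-3$. Rotating a curve in the half-plane $\{(x,y):y=|Y|>0\}$ gives an $f_\infty$-stationary hypersurface exactly when the curve is $F$-stationary, where
$$
 F=\tfrac12x^2+\tfrac14y^2-N\log y.
$$
With $\omega=\frac N{y^2}-\frac12$, we have
$$
 \nabla F=(x,-\omega y),\qquad \Hess F=\diag(1,1+\omega).
$$
At $(0,y_0)$, where $y_0=\sqrt{2N}$, the gradient vanishes and the Hessian is the identity. The higher derivatives tend to zero within bounded distance of this point as $N\to\infty$. Hence, after translation and subtraction of a constant, $F$ converges smoothly on compact sets to $\frac12|X|^2$.

The unit circle is the nondegenerate sphere with $c=n=1$. For large $N$, Lemma~\ref{lem:persist} gives a closed embedded $F$-stationary curve $\gamma$ near the unit circle about $(0,y_0)$. By uniqueness it is symmetric in the $y$-axis. Its rotation is a closed embedded $f_\infty$-stationary hypersurface
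$$
 \mathcal T_N\cong S^1\times S^N.
$$

Parametrize $\gamma$ counterclockwise by arclength $\sigma\in\R/2T\mathbb Z$, starting at its lower point on the $y$-axis. Primes denote $\sigma$-derivatives, and $F,\omega$ are restricted to $\gamma$. Then $x$ is odd, while $y$ and $F$ are even. As $N\to\infty$ we have $T\to\pi$ and
\begin{equation}\label{eq:circle}
 x\to\sin\sigma,\qquad y-y_0\to-\cos\sigma,\qquad
 y_0\omega=\frac{y_0(y_0+y)}{2y^2}(y_0-y)\to\cos\sigma.
\end{equation}
The convergence is smooth after the parameter is rescaled by $\pi/T$. In particular, $x>0$ and $y'>0$ on $(0,T)$.

The outward normal is $\nu=(y',-x')$. The curvature is $\kappa=\langle\nabla F,\nu\rangle$, and $\gamma''=-\kappa\nu=F'\gamma'-\nabla F$. We shall use the resulting identities
\begin{equation}\label{eq:ode}
 (e^{-F}x')'=-e^{-F}x,\qquad (e^{-F}y')'=e^{-F}\omega y,\qquad
 (\omega y)'=-(1+\omega)y',
\end{equation}
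the last of which is immediate from the definition of $\omega$. Differentiating $F'=\langle\nabla F,\gamma'\rangle$ and $\kappa=\langle\nabla F,\nu\rangle$ gives
\begin{equation}\label{eq:frame}
 F''=1+\omega y'^2-\kappa^2,\qquad \kappa'=\kappa F'-\omega x'y'.
\end{equation}

The following bound is all the quantitative information we need about the deviation of $\gamma$ from a circle.

\begin{lemma}[Meridian estimate]\label{lem:tilt}
For large $N$, we have $-\frac13y'\leq yF'\leq\frac12y'$ on $[0,T]$.
\end{lemma}

\begin{proof}
Differentiate the first identity of \eqref{eq:frame}, and use the second together with $y''=\kappa x'$. We obtain
$$
 F'''+2\kappa^2F'=\omega'y'^2+4\kappa\omega x'y'.
$$
By \eqref{eq:circle}, $y_0$ times the right side converges to
$$
 -\sin^3\sigma+4\cos^2\sigma\sin\sigma=4\sin\sigma-5\sin^3\sigma.
$$
Also $\kappa\to1$, and $\partial_\sigma^2+2$ is invertible on the unit circle. Since $(\sin^3\sigma)''=6\sin\sigma-9\sin^3\sigma$, we conclude that
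$$
 y_0F'\to\tfrac17(5\sin^3\sigma-2\sin\sigma)\quad\text{in }C^2.
$$
Both $F'$ and $y'$ vanish at $0$ and $T$, and the limit $\sin\sigma$ of $y'$ has simple zeros. As $y/y_0\to1$, the quotient $yF'/y'$ converges uniformly to $\frac17(5\sin^2\sigma-2)$. This limit takes values in $[-\frac27,\frac37]\subset(-\frac13,\frac12)$.
\end{proof}

\subsection{Jacobi nondegeneracy}

We first prove a Wirtinger inequality on $\gamma$ by Barta's method of positive supersolutions \cite{Barta}. After the substitution made below, the function $\psi_+$ corresponds to one of the approximate eigenfunctions in \cite{Z}. Here it serves as an exact supersolution.

\begin{lemma}[Weighted Wirtinger inequality]\label{lem:wirtinger}
Let $N$ be large and $\rho=y^2e^F$. For either sign, every smooth odd function $\phi$ on $\gamma$ satisfies
$$
 \int_\gamma\rho^{\pm1}\phi'^2\,d\sigma\geq\int_\gamma\rho^{\pm1}\phi^2\,d\sigma.
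$$
\end{lemma}

\begin{proof}
The functions $\psi_+=y^{-1/3}e^{-F}y'$ and $\psi_-=y^{2/3}x$ are positive on $(0,T)$ and vanish at its ends. We have
$$
 \rho\psi_+'=\omega y^{8/3}-\tfrac13y^{2/3}y'^2,\qquad
 \rho^{-1}\psi_-'=e^{-F}\bigl(y^{-4/3}x'+\tfrac23y^{-7/3}xy'\bigr).
$$
Set $E=x'y'-\omega xy$. Differentiating once more with \eqref{eq:ode}, we get
\begin{align}
 (\rho\psi_+')'+\rho\psi_+&=-\tfrac29y^{-1/3}y'^2\,(y'+3yF'),\label{eq:plus}\\
 (\rho^{-1}\psi_-')'+\rho^{-1}\psi_-&=-e^{-F}\bigl(\tfrac23y^{-7/3}E+\tfrac{14}9y^{-10/3}xy'^2\bigr),\label{eq:minus}\\
 (e^{-2F}E)'&=e^{-2F}\omega x\,(y'+2yF').\label{eq:E}
\end{align}
By Lemma~\ref{lem:tilt}, the right side of \eqref{eq:E} has the sign of $\omega$ on $(0,T)$, where $\omega$ is decreasing. So $e^{-2F}E$ first increases and then decreases. It vanishes at both ends, and hence $E\geq0$. Together with Lemma~\ref{lem:tilt}, this shows that \eqref{eq:plus} and \eqref{eq:minus} are nonpositive on $[0,T]$.

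Let $v>0$ be the first Dirichlet eigenfunction of $-(\rho^{\pm1}v')'=\lambda\rho^{\pm1}v$ on $[0,T]$. Integration by parts gives
$$
 \lambda\int_0^T\rho^{\pm1}v\psi_\pm=-\int_0^Tv\,(\rho^{\pm1}\psi_\pm')'
 \geq\int_0^T\rho^{\pm1}v\psi_\pm,
$$
so $\lambda\geq1$. Odd functions on $\gamma$ vanish at $0$ and $T$, and the inequality follows.
\end{proof}

\begin{proposition}[Nondegeneracy]\label{prop:nondeg}
There is an integer $N_0$ such that $\mathcal T_N$ is nondegenerate for all $N\geq N_0$.
\end{proposition}

\begin{proof}
On $\mathcal T_N$ we have $|A|^2+\Hess f_\infty(\nu,\nu)=\kappa^2+\Hess F(\nu,\nu)$. By \eqref{eq:frame}, this equals $2+\omega-F''$. The coefficient $u$ of a spherical harmonic of degree $\ell$ in a Jacobi field is therefore a periodic solution of
$$
 u''-F'u'+\Bigl(2+\omega-F''-\frac{\ell(\ell+N-1)}{y^2}\Bigr)u=0.
$$
We must show that $u=0$. Writing $u=e^Fv$, as is done for self-shrinking tori in \cite{BK}, we find
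$$
 v''+F'v'+\Bigl(2+\omega-\frac{\ell(\ell+N-1)}{y^2}\Bigr)v=0.
$$
Now put $v=y^{\ell-1}w$. By \eqref{eq:ode},
$$
 (y^{\ell-1})''+F'(y^{\ell-1})'
 =(\ell-1)y^{\ell-1}\Bigl(\omega+\frac{2yF'y'+(\ell-2)y'^2}{y^2}\Bigr).
$$
Since $\omega-\frac N{y^2}=-\frac12$ and $x'^2+y'^2=1$, the equation becomes
\begin{equation}\label{eq:normal}
 (\rho w')'+\rho Vw=0,\qquad \rho=y^{2\ell-2}e^F,
\end{equation}
with
$$
 V=2-\frac\ell2-\frac{\ell-1}{y^2}\bigl(2-2yF'y'+(\ell-2)x'^2\bigr).
$$
By Lemma~\ref{lem:tilt} and symmetry, $|yF'|\leq\frac12$ on $\gamma$. Thus $V<2-\frac\ell2$ for every $\ell\geq2$. Moreover, \eqref{eq:normal} gives
\begin{equation}\label{eq:energy}
 \int_\gamma\rho w'^2=\int_\gamma\rho Vw^2.
\end{equation}

If $\ell\geq4$, then $V<0$, and \eqref{eq:energy} forces $w=0$.

If $\ell\in\{0,1,3\}$, then the operator $\partial_\sigma^2+\frac{\rho'}\rho\partial_\sigma+V$ converges to $\partial_\sigma^2+2-\frac\ell2$ on the unit circle as $N\to\infty$. The limit is invertible, because none of $2,\frac32,\frac12$ is the square of an integer. So $w=0$ for large $N$.

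Finally, let $\ell=2$. Then $\rho$ is the weight of Lemma~\ref{lem:wirtinger}, and $0<V<1$ for large $N$. Both $\rho$ and $V$ are even, so we may assume that $w$ is odd or even. If $w\neq0$ is odd, then \eqref{eq:energy} gives $\int\rho w'^2<\int\rho w^2$. If $w\neq0$ is even, we use the classical Darboux transform $\phi=\rho w'$. It is odd and satisfies $\phi'=-\rho Vw$, so
$$
 \int_\gamma\rho^{-1}\phi'^2=\int_\gamma\rho V^2w^2<\int_\gamma\rho Vw^2
 =\int_\gamma\rho w'^2=\int_\gamma\rho^{-1}\phi^2.
$$
Both cases contradict Lemma~\ref{lem:wirtinger}.
\end{proof}

\section{Calibration of the cones}\label{sec:cones}

Let $L^n\subset\Sph^{n+1}(R)$ be a closed oriented embedded hypersurface. Its cone is \emph{area minimizing} if $\{sp:0\leq s\leq1,\ p\in L\}$ has least mass among compactly supported integral currents with boundary $L$. This property is invariant under dilation.

The differential form used below is of the type introduced by Lawlor \cite{Lawlor}. High dimension is known to favor his method; see \cite{Zconf}. In our setting it removes the need for his differential equation altogether.

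\begin{lemma}[Calibration by a fixed cutoff]\label{lem:calibration}
Given $t_0,C>0$, there is $\delta>0$ with the following property. Suppose that $L^n\subset\Sph^{n+1}(R)$ has an embedded neighborhood $L\times(-t_0,t_0)$ with metric \eqref{eq:tube}, and that
$$
 \Theta^2\geq1-Ct^2,\qquad \frac R{n+1}\leq\delta.
$$
Then the cone over $L$ is area minimizing.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(-t_0,t_0)$ with $\chi(0)=1$ and $\chi^2\leq1-(C+1)t^2$ on its support. For instance, multiply $\sqrt{1-(C+1)t^2}$ by a narrow bump function. Since $\chi'(0)=0$, there is $\delta>0$ with $\delta|\chi'(t)|\leq|t|$ for all $t$.

On the cone over the neighborhood, the Euclidean metric is $R^2ds^2+s^2(dt^2+h_t)$. Define
$$
 \beta=\frac R{n+1}\,s^{n+1}\chi(t)\,dV_L,
$$
and extend $\beta$ by zero to $\R^{n+2}$. Then
$$
 d\beta=\Bigl(\chi\,R\,ds+\frac{R\chi'}{n+1}\,s\,dt\Bigr)\wedge s^ndV_L.
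$$
The covectors $R\,ds$ and $s\,dt$ are orthonormal, and $|s^ndV_L|=\Theta^{-1}$. On the support of $\chi$ we obtain
$$
 \Theta^2|d\beta|^2\leq\chi^2+\delta^2\chi'^2\leq1-Ct^2\leq\Theta^2.
$$
Hence $|d\beta|\leq1$ away from the origin.

The Cartesian coefficients of $\beta$ are smooth away from the origin and homogeneous of degree one, so they are Lipschitz. The mollifications $\beta_\epsilon$ therefore satisfy $|d\beta_\epsilon|\leq1$ and converge uniformly to $\beta$. For any compactly supported integral current $S$ with $\partial S=L$,
$$
 \mathbf M(S)\geq S(d\beta_\epsilon)=\int_L\beta_\epsilon
 \longrightarrow\frac R{n+1}\operatorname{Area}(L).
$$
The limit is the mass of the truncated cone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $k_0$ with $2k_0-3\geq N_0$, and fix $k$ and $g_1$. Let $\Sigma\subset\R^{2k-1}$ be the round $f_\infty$-stationary sphere in case \textup{(a)}, and $\mathcal T_{2k-3}$ in case \textup{(b)}. In both cases $\Sigma$ is nondegenerate. To obtain a threshold $\mu_0(k)$, it suffices to prove the conclusion for all late terms of an arbitrary sequence of inputs with $\mu\to\infty$.

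Lemmas~\ref{lem:limit} and~\ref{lem:persist} give closed embedded $f$-stationary hypersurfaces $\Gamma\subset Q_R$ diffeomorphic to $\Sigma$. In the charts $\Phi$, the hypersurfaces, the metrics and the normalized densities converge smoothly. So do the normal exponential maps and the factors $\Theta$. Hence there are $t_0,C>0$, depending only on $\Sigma$, such that eventually $\Gamma\times(-t_0,t_0)$ embeds in $Q_R$ and $|\partial_t^2(\Theta^2)|\leq2C$ there. By \eqref{eq:Theta} and Taylor's formula, $\Theta^2\geq1-Ct^2$.

By Lemma~\ref{lem:lift}, the lift $L\cong\Sigma\times P$ is a closed embedded minimal hypersurface of $\Sph^{D+2k-1}(R)$ with a neighborhood of the form \eqref{eq:tube}. Its dimension is $n=D+2k-2$, so
$$
 \frac R{n+1}\leq\frac2{\sqrt D}\longrightarrow0.
$$
Lemma~\ref{lem:calibration} shows that its cone is eventually area minimizing. Dilating by $R^{-1}$ places $L$ in the unit sphere.
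\end{proof}

\end{document}
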